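\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Cc}{\mathfrak{C}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\Nv}{\mathfrak{N}}
\newcommand{\Ss}{\mathfrak{S}}
\newcommand{\Rips}[1]{\mathfrak{R}_{#1}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\MLip}{\mathsf{M}}
\newcommand{\ball}[1]{\mathscr{B}(#1)}
\newcommand{\sa}[1]{\mathfrak{sa}(#1)}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
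\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Finiteness and stability for the propinquity]{Finiteness and Stability of KK-Theory for the Gromov-Hausdorff Propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove noncommutative counterparts of the finiteness and stability theorems of Riemannian convergence theory. The injectivity radius of a quantum compact metric space is defined as the distance below which two *-morphisms on it have the same $KK$-class. A class of spaces which is relatively compact for the propinquity, and whose injectivity radii are bounded below, contains finitely many $KK$-types, provided that its accumulation points are nuclear and satisfy the universal coefficient theorem. Property (T) shows that this proviso cannot simply be omitted. We then characterize, by a noncollapsing condition, the sequences whose $KK$-type, and thus whose group of modules, is eventually carried over from a nuclear limit. Last, two nuclear spaces of positive injectivity radius are joined by a noncollapsing path if and only if they are unitally $KK$-equivalent. The main tool is a nerve theorem for a C*-algebraic Rips complex.
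\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The metric approach to noncommutative geometry, which originates with Connes \cite{Connes89} and Rieffel \cite{Rieffel98,Rieffel00}, treats C*-algebras as points of a Gromov-Hausdorff space. Latr\'emoli\`ere's propinquity \cite{Lat-quantum,Lat-dual} is a distance on this space which is sensitive to the product of the algebras, and his modular propinquity \cite{Lat-mod,Lat-dualmod} extends it to Hilbert modules. The purpose of this extension, as explained in \cite{Lat-mod}, is to understand what becomes of modules under metric convergence, with $K$-theory and $KK$-theory in view.

In the classical setting, this question is answered by two types of theorems. The finiteness theorems of Weinstein \cite{Weinstein}, Cheeger \cite{Cheeger} and Grove and Petersen \cite{GP,Petersen} state that a precompact class of spaces without small topological features contains finitely many homotopy types. Stability theorems, culminating in Perelman's \cite{Kapovitch}, state that the topology along a noncollapsing sequence is eventually that of its limit. The noncommutative results known to us concern one module at a time. Rieffel showed how to transport a vector bundle to a nearby compact metric space \cite{Rieffel-vb}, and how to approximate the monopole bundles by modules over matrix algebras \cite{Rieffel-sphere}, while Latr\'emoli\`ere proved the continuity of Heisenberg modules over quantum $2$-tori \cite{Lat-Heis}. Such results do not say whether the approximating spaces carry other modules, nor whether distinct modules remain distinct. In this paper we prove a finiteness theorem and a stability theorem for the propinquity, which settle both matters in terms of two conditions on the approximating spaces.

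Two maps into a closed Riemannian manifold are homotopic as soon as they are closer than its injectivity radius. Accordingly, we call injectivity radius of a quantum compact metric space the least distance, measured on its Lipschitz ball, between two *-morphisms with different $KK$-classes. Our first main result, Theorem (\ref{finiteness-thm}), is that \emph{a relatively compact class of quantum compact metric spaces whose injectivity radii are bounded below, and whose accumulation points are nuclear and satisfy the universal coefficient theorem (UCT), contains finitely many $KK$-types}. The members of the class need not be nuclear or satisfy the UCT. The accumulation points may be arbitrary compact metric spaces or quantum tori, for instance, and their $K$-groups may be infinitely generated. The hypothesis on accumulation points is invisible in the classical picture, but Theorem (\ref{T-thm}) shows that without it, finiteness fails even for finite dimensional C*-algebras.

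A bound on the injectivity radius allows topology to appear at the limit, as when arcs close up to a circle. We call a class noncollapsing when it satisfies a stronger, uniform form of local contractibility. Our second main result, Theorem (\ref{stability-thm}), is that \emph{a sequence of locally contractible spaces with a nuclear limit is noncollapsing if and only if the limit is locally contractible and a canonical class, from the limit to the terms of the sequence, is eventually a $KK$-equivalence}. This class transports the modules which converge, with bounded frames, for the modular propinquity. The third, Theorem (\ref{deformation-thm}), shows that no finer invariant is stable: \emph{two nuclear spaces of positive injectivity radius are joined by a noncollapsing path if and only if they are $KK$-equivalent by an equivalence preserving the class of the unit}. Neither result involves the UCT.

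Let us describe the method. Classically, one dominates all the spaces near a given one by the nerve of a single finite cover. A quantum space has no covers. We attach to it, at each scale $r$, the universal C*-algebra $\Rips{r}$ in which its relations hold up to $r$. These algebras play the role of Rips complexes, and those of two nearby spaces are interleaved. Two facts then have to be established. The first is that a bound on the injectivity radius, which is a uniqueness property of exact morphisms, implies an existence property: the space is a $KK$-retract of $\Rips{r}$, at a uniform scale $r$. The second is a nerve theorem: for a nuclear space with the UCT, the morphism from $\Rips{r}$ to $\Rips{\delta}$ factors, for small $\delta$, through an algebra with the UCT and finitely generated $K$-theory. This property in fact characterizes the UCT. The same tools recover the $K$-theory of a locally contractible space from any one sufficiently good approximation, even by a matrix algebra.

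We owe several ideas to earlier work. The algebras $\Rips{r}$ are a metric version of Blackadar's shape systems \cite{Blackadar-shape} and of Exel's soft tori \cite{Exel}. Their use follows the classical arguments of Petersen \cite{Petersen}, Hausmann \cite{Hausmann} and Latschev \cite{Latschev}, and noncollapsing paths of manifolds are studied in \cite{DFW}. Shape is related to bivariant $K$-theory in \cite{Dadarlat-shape,CS,BD,Bunke}, and a controlled picture of $KK$-theory is developed in \cite{WY}. The closest results are due to Dadarlat. Positivity of the injectivity radius is his notion of $KK$-stability \cite{Dadarlat-fields}, which he applies to the triviality of continuous fields of Kirchberg algebras, and the comparison of $KK$-classes by means of nearby morphisms appears in \cite{Dadarlat-top}. Our contribution is the uniformity of such properties over algebras which vary for the propinquity, and the theorems which follow from it. We do not derive our hypotheses from a noncommutative notion of curvature, and we do not know whether nuclearity alone suffices in the finiteness theorem.

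We first recall the necessary background and construct the Rips algebras. The next two sections lead to the finiteness theorem. We then treat noncollapsing sequences and paths, and conclude with modules and quantum tori.

\section{Quantum Compact Metric Spaces and KK-Theory}

\begin{notation}
The self-adjoint part of a C*-algebra $\A$ is $\sa{\A}$, its multiplier algebra is $M(\A)$, and $\K$ is the algebra of compact operators on $\ell^2$. We write $a\circ b=\frac{ab+ba}{2}$ and $\{a,b\}=\frac{ab-ba}{2i}$. A \emph{morphism} is a *-morphism, not necessarily unital. All algebras entering a $KK$-group are separable. Kasparov products are written as compositions, from right to left, and a morphism also denotes its class.
\end{notation}

A function $F:[0,\infty)^4\to[0,\infty)$ is \emph{admissible} if it is nondecreasing in each variable and $F(x,y,l,l')\geq xl'+yl$.

\begin{definition}[\cite{Rieffel98,Lat-compact}]
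An \emph{$F$-quasi-Leibniz quantum compact metric space} $(\A,\Lip)$ consists of a unital C*-algebra $\A$ and a seminorm $\Lip$ on a dense Jordan-Lie subalgebra of $\sa{\A}$ such that:
\begin{enumerate}
\item the kernel of $\Lip$ is $\R1$,
\item the set $\{a\in\sa{\A}:\Lip(a)\leq1\}$ is closed, with compact image in $\sa{\A}/\R1$,
\item $\Lip(a\circ b)$ and $\Lip(\{a,b\})$ are at most $F(\|a\|,\|b\|,\Lip(a),\Lip(b))$.
\end{enumerate}
We call $\Lip$ an \emph{L-seminorm}.
\end{definition}

By \cite{Rieffel98}, the compactness in (2) is equivalent to the usual requirement that the Monge-Kantorovich metric dual to $\Lip$ induce the weak* topology on states.

\begin{convention}
We fix $F$, we set $c=F(2,2,1,1)\geq4$, and we refer to $(\A,\Lip)$ as the \emph{space} $\A$. The set
\begin{equation*}
\ball{\A}=\{a\in\sa{\A}:\|a\|\leq1,\ \Lip(a)\leq1\}
\end{equation*}
is compact and spans a dense subspace. A space is nuclear, or satisfies the UCT, when its C*-algebra does.
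\end{convention}

A \emph{tunnel} from $\A$ to $\B$ is a space $(\D,\Lip_\D)$ with surjective morphisms $\pi_\A:\D\to\A$ and $\pi_\B:\D\to\B$ for which the L-seminorms of $\A$ and $\B$ are the quotients of $\Lip_\D$. By compactness, the infima defining these quotients are attained. The \emph{extent} $\chi$ of the tunnel is the larger of the two Hausdorff distances, for the Monge-Kantorovich metric, from the state space of $\D$ to those of $\A$ and $\B$. Evaluating on states gives, for $d$ in the domain of $\Lip_\D$,
\begin{equation}\label{tunnel-eq}
\|d\|\leq\min\{\|\pi_\A(d)\|,\|\pi_\B(d)\|\}+\chi\,\Lip_\D(d).
\end{equation}
The \emph{dual propinquity} $\Lambda^\ast(\A,\B)$ is the infimum of the extents \cite{Lat-dual,Lat-compact}. Convergence always refers to $\Lambda^\ast$. It is implied by convergence for the quantum propinquity of \cite{Lat-quantum}.

We now list the results on $KK$-theory which we use. A \emph{Cuntz pair} from $\A$ to $\Cc$ is a pair of morphisms $\varphi,\psi:\A\to M(\Cc\otimes\K)$ which agree modulo $\Cc\otimes\K$. We call a representation $\theta$ on $\ell^2$ \emph{ample} if it is the direct sum of infinitely many copies of a faithful representation and of the zero representation on an infinite dimensional space. We regard $\theta$ as a morphism into $M(\Cc\otimes\K)$. A \emph{Kirchberg algebra} is a separable, nuclear, simple, purely infinite C*-algebra.

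\begin{itemize}
\item[(K1)] Every element of $KK(\A,\Cc)$ is the class $[\varphi,\psi]$ of a Cuntz pair. Given a split extension $0\to\Cc\otimes\K\to\E\to\Ss\to0$, the corner embedding $j:\Cc\to\E$ has a left inverse $\lambda\in KK(\E,\Cc)$, natural for morphisms of split extensions. If $\varphi,\psi:\A\to\E$ agree modulo $\Cc\otimes\K$, then $[\varphi,\psi]=\lambda([\varphi]-[\psi])$ \cite[\S17]{Blackadar}.
\item[(K2)] A completely positive contraction $\A\to M(\Cc\otimes\K)$ is the upper left corner of a morphism $\A\to M_2(M(\Cc\otimes\K))$. If $\A$ is nuclear and $\theta$ is ample, then for every morphism $\sigma:\A\to M(\Cc\otimes\K)$, the sum $\sigma\oplus\theta$ is unitarily equivalent to $\theta$ modulo $\Cc\otimes\K$ \cite{Kasparov}.
\item[(K3)] If $[\varphi,\psi]=0$, then there are a morphism $\sigma:\A\to M(\Cc\otimes\K)$ and unitaries $u_k\in1+M_2(\Cc\otimes\K)$ with $u_k(\varphi\oplus\sigma)u_k^\ast\to\psi\oplus\sigma$ pointwise in norm. If $\A$ is nuclear, $\sigma$ may be any ample representation \cite[\S3]{DE}.
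\item[(K4)] The category $KK$ is triangulated. In particular, a class $q$ such that $\xi q=0$ implies $\xi=0$ has a right inverse. If $\A=\varinjlim\Cc_n$ is nuclear and the connecting morphisms are surjective, there is a Milnor exact sequence
\begin{equation*}
0\to{\varprojlim}^1KK^1(\Cc_n,\Cc)\to KK(\A,\Cc)\to\varprojlim KK(\Cc_n,\Cc)\to0.
\end{equation*}
See \cite[\S2]{MN}; the completely positive sections required there exist by the Choi-Effros theorem.
\item[(K5)] An algebra $\A$ satisfies the UCT if and only if $KK(\A,\Cc)=0$ whenever $K_\ast(\Cc)=0$. Between such algebras, every isomorphism of $K$-theory is induced by a class, and every class inducing an isomorphism is invertible. If moreover $K_\ast(\A)$ is finitely generated, then $KK(\A,\cdot)$ commutes with inductive limits \cite{RS}, \cite[\S23]{Blackadar}, \cite[\S3]{Dadarlat-fields}.
\item[(K6)] A separable unital nuclear C*-algebra embeds unitally in a Kirchberg algebra by a $KK$-equivalence \cite{Pimsner,Kumjian}. Two unital Kirchberg algebras are isomorphic if some $KK$-equivalence matches the classes of their units \cite{Phillips,Rordam}. A Kirchberg algebra with the UCT is the closure of an increasing union of Kirchberg algebras $\Nv$ with the UCT and finitely generated $K$-theory \cite[\S8.4]{Rordam}. Such an $\Nv$ is weakly semiprojective \cite{Spielberg}: a morphism from $\Nv$ to an inductive limit with surjective connecting morphisms is a pointwise limit of morphisms which lift to a finite stage.
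\end{itemize}

The invariant which governs our finiteness theorem is the following.

\begin{definition}
The \emph{injectivity radius} $\inj(\A)\in[0,\infty]$ of a space $\A$ is the infimum of
\begin{equation*}
\sup_{a\in\ball{\A}}\|\varphi(a)-\psi(a)\|
\end{equation*}
over all separable C*-algebras $\Cc$ and all morphisms $\varphi,\psi:\A\to\Cc$ whose classes in $KK(\A,\Cc)$ differ.
\end{definition}

\begin{example}
Poincar\'e duality bounds the injectivity radius from below. Suppose that $p_0,p_1\in\A\otimes M_k(\B)$ are projections such that the map $\xi\mapsto(\xi\otimes1)([p_0]-[p_1])$ is injective on each $KK(\A,\Cc)$. Suppose that each of them is within $\frac14$ of a sum $\sum a_i\otimes b_i$ with $a_i\in\ball{\A}$ and $\sum\|b_i\|\leq R$. Two morphisms at distance less than $\frac{1}{2R}$ send each of these projections to projections at distance less than $1$. Hence $\inj(\A)\geq\frac1{2R}$.
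\end{example}

There may be no nonzero morphism between two spaces which are close for the propinquity. We therefore begin by enlarging them.

\section{Rips Algebras}

\begin{notation}
For each space $\A$ we fix a countable dense subset $S_\A$ of $\ball{\A}$ containing $1$. A \emph{quadratic expression} $P$ is a formal real linear combination of the symbols $X_a$, $X_a\circ X_b$ and $\{X_a,X_b\}$, for $a,b\in S_\A$. We write $|P|$ for the sum of the absolute values of its coefficients. Its value at a family $x=(x_a)_{a\in S_\A}$ of self-adjoint elements is $P(x)$, and $P(\id)$ is its value at $x_a=a$. We set $\|x-y\|=\sup_a\|x_a-y_a\|$, and we identify a map defined on $\A$ with its restriction to $S_\A$.
\end{notation}

\begin{definition}
Let $r\geq0$. An \emph{$r$-model} of $\A$ in a C*-algebra $\Cc$ is a family $x=(x_a)_{a\in S_\A}$ of self-adjoint contractions in $\Cc$ such that, for every quadratic expression $P$,
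\begin{equation*}
\|P(x)\|\leq\|P(\id)\|+r|P|.
\end{equation*}
The \emph{Rips algebra} $\Rips{r}(\A)$ is the universal C*-algebra, not assumed unital, generated by an $r$-model $(X_a)_{a\in S_\A}$. For $r\geq t$, we write $\pi_{r,t}:\Rips{r}(\A)\to\Rips{t}(\A)$ for the canonical surjection, and $q_r=\pi_{r,0}$.
\end{definition}

Thus $r$-models are the same as morphisms on the separable algebra $\Rips{r}(\A)$.

\begin{lemma}\label{model-lemma}
Let $x$ be an $r$-model of $\A$ in $\Cc$.
\begin{enumerate}
\item For all $a,b\in S_\A$, we have $\|x_a-x_b\|\leq\|a-b\|+2r$.
\item A family $y$ of self-adjoint contractions with $\|x-y\|\leq\eta$ is an $(r+2\eta)$-model, and $x$ and $y$ define homotopic morphisms on $\Rips{r+2\eta}(\A)$.
\item We have $\Rips{0}(\A)=\A$, and this is the inductive limit of $\Rips{r}(\A)$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $P=X_a-X_b$. For (2), note that $\|P(x)-P(y)\|\leq2|P|\,\|x-y\|$, and apply this at each point of the segment from $x$ to $y$. The segment is then a model in $C([0,1],\Cc)$.

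The linear expressions show that a $0$-model extends to a linear contraction on $\sa{\A}$. Approximating $a\circ b$ and $\{a,b\}$ by elements of the span of $S_\A$ shows that this contraction preserves both products. So $0$-models are the morphisms on $\A$. Last, a family is a $0$-model exactly when it is an $r$-model for all $r>0$, which identifies the inductive limit.
\end{proof}

\begin{definition}
An \emph{$\eps$-isometry} from $\A$ to $\B$ is a pair of $\eps$-models $f:S_\A\to S_\B$ and $g:S_\B\to S_\A$, with $f(1)=1$ and $g(1)=1$, such that $\|gf-\id\|\leq\eps$ and $\|fg-\id\|\leq\eps$.
\end{definition}

\begin{proposition}\label{tunnel-prop}
A tunnel of extent at most $\chi\in(0,1]$ gives a $(c+6)\chi$-isometry.
\end{proposition}

\begin{proof}
Lift each $a\in S_\A$ to $d_a\in\D$ with $\Lip_\D(d_a)\leq1$, taking $d_1=1$. By Inequality (\ref{tunnel-eq}), $\|d_a\|\leq1+\chi$, so $(1+\chi)^{-1}\pi_\B(d_a)\in\ball{\B}$. We may thus choose $f(a)\in S_\B$ within $2\chi$ of $\pi_\B(d_a)$, with $f(1)=1$. Since $\Lip_\D(P(d))\leq c|P|$, we get
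\begin{equation*}
\|P(f)\|\leq\|P(d)\|+6\chi|P|\leq\|P(\id)\|+(c+6)\chi|P|.
\end{equation*}
Define $g$ in the same way, from lifts $d'_b$. If $b=f(a)$, then $\|d_a-d'_b\|\leq4\chi$ by Inequality (\ref{tunnel-eq}), so $\|g(b)-a\|\leq6\chi$. The remaining estimates are symmetric.
\end{proof}

\begin{proposition}\label{interleaving-prop}
Let $(f,g)$ be an $\eps$-isometry from $\A$ to $\B$.
\begin{enumerate}
\item If $r\geq t+\eps$, then $X_a\mapsto X_{f(a)}$ defines a morphism $f_\ast:\Rips{r}(\A)\to\Rips{t}(\B)$, and likewise for $g$.
\item If $r\geq5t+2\eps$, then $g_\ast f_\ast:\Rips{r}(\A)\to\Rips{t}(\A)$ is homotopic to $\pi_{r,t}$, and likewise for $f_\ast g_\ast$.
\item The composite of $(f,g)$ with an $\eps'$-isometry is a $3(\eps+\eps')$-isometry.
\end{enumerate}
\end{proposition}

\begin{proof}
Substituting $X_{f(a)}$ for $X_a$ does not increase $|P|$. So the composite of a $t$-model of $\B$ with $f$ is a $(t+\eps)$-model of $\A$, which proves (1). In $\Rips{t}(\A)$, we have $\|X_{gf(a)}-X_a\|\leq\eps+2t$, and (2) follows from Lemma (\ref{model-lemma}). If $(f',g')$ is an $\eps'$-isometry from $\B$ to a third space, the same lemma gives $\|gg'f'f-gf\|\leq\eps'+2\eps$. This estimate and its symmetric prove (3).
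\end{proof}

\begin{convention}
The morphisms $f_\ast$ and $g_\ast$ commute with the connecting morphisms $\pi$. We omit the latter from composites when the scales are specified. For instance, a class in $KK(\A,\Rips{r}(\A))$ also denotes its image at each smaller scale.
\end{convention}

The following data will be used throughout. By Proposition (\ref{tunnel-prop}), every sequence which converges for the propinquity provides it.

\begin{hypothesis}\label{seq-hyp}
Let $\A$ and $\A_n$, for $n\in\N$, be spaces, and let $(f_n,g_n)$ be an $\eps_n$-isometry from $\A$ to $\A_n$, with $\eps_n\to0$. We write
\begin{equation*}
\ff:\A\longrightarrow\prod\A_n\Big/\bigoplus\A_n
\end{equation*}
for the unital morphism given by the $0$-model $a\mapsto(f_n(a))_{n}$.
\end{hypothesis}

Using both $f_n$ and $g_n$, we see that $\|P(f_n)\|\to\|P(\id)\|$ for each $P$. So $\ff$ is injective, and remains so along every subsequence. It follows that
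\begin{equation}\label{norm-eq}
\lim_{n\to\infty}\|v_n\|=\|v\|\quad\text{whenever $v\in M_k(\A)$ and $(v_n)_n$ represents $\ff(v)$.}
\end{equation}

\section{The Injectivity Radius}

The injectivity radius involves exact morphisms only, while the Rips algebras involve approximate ones. To pass from the former to the latter, we show that near a nuclear space, models are uniformly close to corners of exact morphisms.

\begin{lemma}\label{cp-lemma}
Assume Hypothesis (\ref{seq-hyp}), with $\A$ nuclear. For every $\eta>0$ there are $\delta\in(0,\eta)$ and $N\in\N$ such that, for $n\geq N$, every $\delta$-model of $\A_n$ in any C*-algebra $\Cc$ is within $\eta$ of a completely positive contraction $\A_n\to\Cc$.
\end{lemma}

\begin{proof}
We first claim that there is $\delta\in(0,\eta/8)$ such that every $2\delta$-model of $\A$ is within $\eta/2$ of a completely positive contraction. Otherwise, there are $\frac1k$-models $x^k$, in algebras $\Cc_k$, with no such approximation. They define a morphism $\A\to\prod\Cc_k/\bigoplus\Cc_k$, which has a completely positive contractive lift $(\Phi_k)_k$ by the Choi-Effros theorem. Then $\Phi_k(a)-x^k_a\to0$ for each $a\in S_\A$. The convergence is uniform, by Lemma (\ref{model-lemma})(1) and the compactness of $\ball{\A}$, and this is a contradiction.

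We next construct unital completely positive maps $\Psi_n:\A_n\to\A$ such that $\|\Psi_nf_n-\id\|\to0$. Let $\nu>0$. By nuclearity, there are unital completely positive maps $\alpha:\A\to M_k$ and $\beta:M_k\to\A$ with $\|\beta\alpha(a)-a\|\leq\nu$ on $\ball{\A}$. Let $V$ be the operator system spanned by a finite $\nu$-dense subset of $S_\A$ containing $1$. Choose unital self-adjoint linear maps $l_n:V\to\A_n$ which together lift $\ff$ on $V$. By Equation (\ref{norm-eq}), $l_n$ is eventually injective, and the $k$-th matrix amplification of $l_n^{-1}$ has norm tending to $1$. By Smith's lemma, the completely bounded norm of $\alpha l_n^{-1}:l_n(V)\to M_k$ tends to $1$. This unital self-adjoint map is therefore within $o(1)$ of a unital completely positive map, which extends to $\alpha_n:\A_n\to M_k$ by Arveson's theorem; see \cite[Appendix B]{BO}. By Lemma (\ref{model-lemma})(1), we have $\limsup_n\|\beta\alpha_nf_n-\id\|\leq3\nu$. A diagonal argument now gives the maps $\Psi_n$.

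Let $x$ be a $\delta$-model of $\A_n$, where $\eps_n\leq\delta$. Then $xf_n$ is a $2\delta$-model of $\A$, so it is within $\eta/2$ of a completely positive contraction $\Phi$. For $b\in S_{\A_n}$ and $a=g_n(b)$, we compare in turn $\Phi\Psi_n(b)$, $\Phi\Psi_n(f_n(a))$, $\Phi(a)$, $x_{f_n(a)}$ and $x_b$, and obtain
\begin{equation*}
\|\Phi\Psi_n(b)-x_b\|\leq\eps_n+\|\Psi_nf_n-\id\|+\frac\eta2+(\eps_n+2\delta).
\end{equation*}
This is at most $\eta$ for large $n$, independently of $x$.
\end{proof}

\begin{theorem}\label{section-thm}
Assume Hypothesis (\ref{seq-hyp}), with $\A$ nuclear. For every $r>0$ there are $\delta>0$ and $N\in\N$ such that, if $n\geq N$ and $\inj(\A_n)\geq r$, then $q_\delta:\Rips{\delta}(\A_n)\to\A_n$ has a right inverse in $KK$.

Conversely, if $\B$ is any space and $q_\delta:\Rips{\delta}(\B)\to\B$ has a right inverse in $KK$, then $\inj(\B)\geq\delta/2$.
\end{theorem}

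\begin{proof}
Choose $\eta>0$ so that $\gamma=\eta+\sqrt{(3+2c)\eta}$ satisfies $3\gamma<r$, and take $\delta$ and $N$ from Lemma (\ref{cp-lemma}). Let $n\geq N$ with $\inj(\A_n)\geq r$. By (K4), it suffices to prove that every $\xi\in KK(\A_n,\Cc)$ with $\xi q_\delta=0$ is zero.

Write $\xi=[\varphi,\psi]$ and apply (K3) to the pair $(\varphi q_\delta,\psi q_\delta)$. We obtain a $\delta$-model $\sigma$ of $\A_n$ in $M(\Cc\otimes\K)$ and unitaries $u_k\in1+M_2(\Cc\otimes\K)$ such that, for all $a\in S_{\A_n}$,
\begin{equation}\label{stable-eq}
\lim_{k\to\infty}u_k(\varphi(a)\oplus\sigma_a)u_k^\ast=\psi(a)\oplus\sigma_a.
\end{equation}
We shall replace $\sigma$ with an exact morphism. Let $\Phi$ be a completely positive contraction within $\eta$ of $\sigma$, and use (K2) to choose a morphism $\Sigma=(\Sigma_{ij})_{i,j\leq2}$ with $\Sigma_{11}=\Phi$. For $a,b\in S_{\A_n}$, the expression $X_a\circ X_a-cX_b$ gives
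\begin{equation*}
\|\Phi(a)^2-c\,\Phi(b)\|\leq\|a^2-cb\|+(1+c)\delta+(2+c)\eta.
\end{equation*}
By the quasi-Leibniz inequality, $a^2/c\in\ball{\A_n}$. Letting $b$ tend to $a^2/c$, we get
\begin{equation*}
\|\Sigma_{21}(a)\|^2=\|\Phi(a^2)-\Phi(a)^2\|\leq(3+2c)\eta.
\end{equation*}
So $\Sigma(a)$ is within $\gamma$ of $\sigma_a\oplus\Sigma_{22}(a)$. Set $U_k=u_k\oplus1$. By Equation (\ref{stable-eq}), the morphisms $U_k(\varphi\oplus\Sigma)U_k^\ast$ and $\psi\oplus\Sigma$ are asymptotically within $2\gamma$ of each other at each point of $S_{\A_n}$. They are contractive and $\ball{\A_n}$ is compact, so for some $k$ they are within $3\gamma<r$ on all of $\ball{\A_n}$.

Both morphisms lift, with the identity as second coordinate, to the separable split extension
\begin{equation*}
\E=\left\{\big((\psi\oplus\Sigma)(b)+z,\ b\big):b\in\A_n,\ z\in M_3(\Cc\otimes\K)\right\}.
\end{equation*}
Since $\inj(\A_n)\geq r$, these lifts have the same class in $KK(\A_n,\E)$. Conjugation by $(U_k,1)$, a unitary multiplier of $\E$, does not change a class. Hence the lifts of $\varphi\oplus\Sigma$ and $\psi\oplus\Sigma$ have the same class, and $\xi=0$ by (K1).

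For the converse, two morphisms $\varphi,\psi$ on $\B$ with $\|\varphi-\psi\|\leq\delta/2$ become homotopic after composition with $q_\delta$, by Lemma (\ref{model-lemma}). Composing with a right inverse of $q_\delta$ shows that they have the same class.
\end{proof}

\section{Nerves and Finiteness}

A closed Riemannian manifold is a deformation retract of its Rips complexes at small scales. We adopt a weaker form of this property as a definition.

\begin{definition}\label{lc-def}
Let $\rho:(0,\infty)\to(0,\infty)$ satisfy $\rho(r)\leq r$. A space $\A$ is \emph{$\rho$-contractible} if, for every $r>0$, there is $s_r\in KK(\A,\Rips{\rho(r)}(\A))$ such that
\begin{equation}\label{lc-eq}
q_{\rho(r)}\,s_r=1_\A\quad\text{and}\quad s_r\,q_r=\pi_{r,\rho(r)}.
\end{equation}
A space is \emph{locally contractible} if it is $\rho$-contractible for some $\rho$. A class of spaces is \emph{noncollapsing} if its members are $\rho$-contractible for one and the same $\rho$.
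\end{definition}

Equations (\ref{lc-eq}) persist if we increase the scale $r$ or decrease the scale $\rho(r)$. Moreover, composing the second equation with a right inverse of $q_r$ gives:
\begin{equation}\label{unique-eq}
\text{if $q_r s=1_\A$, then $s=s_r$ at the scale $\rho(r)$.}
\end{equation}

The Rips algebras are in general far from nuclear, and continuity arguments alone do not control the classes $\pi_{r,\delta}$. The next lemma computes these classes by means of models.

\begin{notation}\label{E-notation}
Let $\A$ be a nuclear space, contained in a separable nuclear C*-algebra $\Ss$, and let $\theta$ be an ample representation of $\Ss$. For a C*-algebra $\Cc$, let
\begin{equation*}
\E(\Cc)=\Cc\otimes\K+\theta(\Ss)
\end{equation*}
be the corresponding split extension of $\Ss$ by $\Cc\otimes\K$, with $j$ and $\lambda$ as in (K1). It is functorial in $\Cc$. We abbreviate $\Rips{r}(\A)$ to $\Rips{r}$. The algebra $\E(\A)$ is the inductive limit of the algebras $\E(\Rips{r})$, with surjective connecting morphisms.
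\end{notation}

By (K2), adding $\theta$ to a Cuntz pair and conjugating, we can represent every class in $KK(\Ss,\Cc)$ by a Cuntz pair with values in $\E(\Cc)$.

\begin{lemma}\label{key-lemma}
Let $\varphi^\pm:\A\to\E(\A)$ be a Cuntz pair of class $1_\A$. Let $t,\delta_0>0$, and let $y^\pm$ be $t$-models of $\A$ in $\E(\Rips{\delta_0})$ whose images in $\E(\A)$ are within $t$ of $\varphi^\pm$. Then, for all sufficiently small $\delta>0$,
\begin{equation*}
\pi_{19t,\delta}=\pi_{\delta_0,\delta}\,\lambda\,([y^+]-[y^-])\quad\text{in }KK(\Rips{19t},\Rips{\delta}).
\end{equation*}
\end{lemma}

\begin{proof}
The Cuntz pair $(\varphi^+\oplus0,\varphi^-\oplus j)$ has class zero. By (K3) and compactness, there is a unitary $u\in1+M_3(\A\otimes\K)$ such that, for all $a\in\ball{\A}$,
\begin{equation*}
\|u(\varphi^+\oplus0\oplus\theta)(a)u^\ast-(\varphi^-\oplus j\oplus\theta)(a)\|<t.
\end{equation*}
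For some $\delta_1\leq\min\{t,\delta_0\}$, the unitary $u$ lifts to a unitary $v\in1+M_3(\Rips{\delta_1}\otimes\K)$. For $\delta\leq\delta_1$, consider the two $t$-models
\begin{equation*}
z^+_a=v\,(y^+_a\oplus0\oplus\theta(a))\,v^\ast\quad\text{and}\quad z^-_a=y^-_a\oplus j(X_a)\oplus\theta(a)
\end{equation*}
in $M_3(\E(\Rips{\delta}))$. For each $a$, the image of $z_a^+-z_a^-$ in $M_3(\E(\A))$ has norm less than $3t$. Hence, for small $\delta$, we have $\|z_a^+-z_a^-\|\leq3t$ for all $a$ in a finite $t$-dense subset of $S_\A$. By Lemma (\ref{model-lemma}), $\|z^+-z^-\|\leq9t$, and the two models define homotopic morphisms on $\Rips{19t}$. Therefore, in $KK(\Rips{19t},\E(\Rips{\delta}))$,
\begin{equation*}
[y^+]+[\theta q_{19t}]=[y^-]+[j\,\pi_{19t,\delta}]+[\theta q_{19t}].
\end{equation*}
We conclude by applying $\lambda$.
\end{proof}

We can now prove the nerve theorem.

\begin{theorem}\label{nerve-thm}
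For a nuclear space $\A$, the following assertions are equivalent:
\begin{enumerate}
\item $\A$ satisfies the UCT,
\item for every $r>0$, there is $\delta\in(0,r]$ such that $\pi_{r,\delta}$ factors in $KK$ through a C*-algebra which satisfies the UCT and has finitely generated $K$-theory.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1) and let $t=r/19$. By (K6), there is an embedding $\iota:\A\to\Ss$ in a Kirchberg algebra which is a $KK$-equivalence, so that $\Ss$ satisfies the UCT. Represent $\iota^{-1}$ by a Cuntz pair $\psi^\pm:\Ss\to\E(\A)$. The pair $\varphi^\pm=\psi^\pm\iota$ has class $1_\A$.

By (K6) and the compactness of $\ball{\A}$, there are a weakly semiprojective subalgebra $\Nv\subseteq\Ss$, with the UCT and finitely generated $K$-theory, and a finitely valued family $z$ of self-adjoint contractions in $\Nv$ with $\|z-\iota\|\leq t/2$. This family is a $t$-model. By weak semiprojectivity, there are $\delta_0>0$ and morphisms $\tilde\psi^\pm:\Nv\to\E(\Rips{\delta_0})$ whose images in $\E(\A)$ are within $t/2$ of $\psi^\pm$ at the values of $z$. Lemma (\ref{key-lemma}), applied to $y^\pm=\tilde\psi^\pm z$, gives, for small $\delta$,
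\begin{equation*}
\pi_{r,\delta}=\pi_{\delta_0,\delta}\,\lambda\,([\tilde\psi^+]-[\tilde\psi^-])\,[z].
\end{equation*}
This is a factorization through $\Nv$.

Assume (2) and let $K_\ast(\Cc)=0$. By (K5), for each $r$ there is $\delta$ such that $\pi_{r,\delta}$ induces the zero map on $KK^\ast(\cdot,\Cc)$. Both ends of the Milnor sequence of (K4) thus vanish. So $KK(\A,\Cc)=0$, and $\A$ satisfies the UCT.
\end{proof}

\begin{theorem}\label{lc-thm}
A nuclear space $\A$ is locally contractible if and only if $\inj(\A)>0$. If $\A$ satisfies the UCT, this holds if and only if $K_\ast(\A)$ is finitely generated.
\end{theorem}

\begin{proof}
By Theorem (\ref{section-thm}), applied to a constant sequence, $\inj(\A)>0$ exactly when some $q_{\delta_0}$, with $\delta_0>0$, has a right inverse $s$. Local contractibility provides such an $s$. Conversely, given $s$, take $\Ss=\A$ in Notation (\ref{E-notation}) and represent $s$ by a Cuntz pair $y^\pm:\A\to\E(\Rips{\delta_0})$. Its image $\varphi^\pm$ in $\E(\A)$ has class $1_\A$, and $y^\pm$ are $t$-models for all $t$. For each $r>0$, Lemma (\ref{key-lemma}) gives $\pi_{r,\delta}=\pi_{\delta_0,\delta}\,s\,q_r$ for small $\delta$. So $\A$ is locally contractible.

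Assume the UCT. If $K_\ast(\A)$ is finitely generated, then $s$ exists by (K5) and Lemma (\ref{model-lemma})(3). If $s$ exists, then $1_\A=q_\delta\pi_{\delta_0,\delta}s$ factors through an algebra with finitely generated $K$-theory, by Theorem (\ref{nerve-thm}).
\end{proof}

We are ready for the finiteness theorem.

\begin{theorem}\label{finiteness-thm}
Let $r>0$.
\begin{enumerate}
\item Let $(\A_n)_n$ be a sequence of spaces with $\inj(\A_n)\geq r$, converging to a nuclear space $\A$ which satisfies the UCT. There is a finitely generated $\Z/2$-graded abelian group $G$ such that, for all large $n$, the algebra $\A_n$ satisfies the UCT and $K_\ast(\A_n)$ is a direct summand of $G$.
\item Let $\mathcal C$ be a class of spaces which is relatively compact for the propinquity, and whose accumulation points are nuclear and satisfy the UCT. The members of $\mathcal C$ with injectivity radius at least $r$ fall into finitely many $KK$-equivalence classes.
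\end{enumerate}
\end{theorem}

\begin{proof}
For (1), use Proposition (\ref{tunnel-prop}) to arrange Hypothesis (\ref{seq-hyp}), and take $\delta$ from Theorem (\ref{section-thm}). By Theorem (\ref{nerve-thm}), there is $\delta'>0$ such that the morphism $\pi_{\delta/2,\delta'}$ of $\A$ factors through an algebra $\Nv$ with the UCT and finitely generated $K$-theory. For large $n$, Proposition (\ref{interleaving-prop}) shows that $q_\delta:\Rips{\delta}(\A_n)\to\A_n$ is homotopic to the composite
\begin{equation*}
\Rips{\delta}(\A_n)\xrightarrow{\ g_{n\ast}\ }\Rips{\delta/2}(\A)\xrightarrow{\ \pi\ }\Rips{\delta'}(\A)\xrightarrow{\ f_{n\ast}\ }\A_n.
\end{equation*}
Since $q_\delta$ has a right inverse, $\A_n$ is a retract of $\Nv$ in $KK$. By (K5), it satisfies the UCT, and we may take $G=K_\ast(\Nv)$.

If (2) fails, there is a sequence of pairwise inequivalent members of $\mathcal C$ with injectivity radius at least $r$, and we may assume that it converges to an accumulation point. A finitely generated abelian group has finitely many direct summands up to isomorphism. So (1) and (K5) give a contradiction.
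\end{proof}

To see that a hypothesis on the limit is needed, we require a supply of L-seminorms. The following construction is modeled on the one for AF algebras in \cite{AL}.

\begin{lemma}\label{M-lemma}
Let $\Ss$ be a separable unital C*-algebra. Choose finite dimensional subspaces $\R1=V_0\subseteq V_1\subseteq\cdots$ of $\sa{\Ss}$, with dense union, such that $V_{n+1}$ contains the Jordan and Lie products of the elements of $V_n$. Then
\begin{equation*}
\MLip(a)=\sup_{n\geq0}2^n\dist(a,V_n)
\end{equation*}
is an L-seminorm for the admissible function $4(xl'+yl)$.
\end{lemma}

\begin{proof}
The seminorm $\MLip$ is lower semicontinuous, finite on each $V_n$, and has kernel $\R1$. Modulo $\R1$, its unit ball is bounded, and lies within $2^{-n}$ of a finite dimensional space for each $n$, so it is compact. If $a_n,b_n\in V_n$ are nearest to $a$ and $b$, then $\|a_n\|\leq2\|a\|$, so
\begin{equation*}
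\|ab-a_nb_n\|\leq2^{-n}\big(\MLip(a)\|b\|+2\|a\|\MLip(b)\big).
\end{equation*}
This bounds the distances from $a\circ b$ and $\{a,b\}$ to $V_{n+1}$, and also to $V_0$ when $n=0$.
\end{proof}

\begin{theorem}\label{T-thm}
For a suitable admissible function, there is a convergent sequence $(\A_n)_n$ of finite dimensional spaces with $\inf_n\inj(\A_n)>0$ and $K_0(\A_n)=\Z^n$.
\end{theorem}

\begin{proof}
We use Kazhdan projections. Let $Y$ be a finite symmetric generating set of $\mathrm{SL}_3(\Z)$, and let $\sigma_1,\sigma_2,\ldots$ be pairwise inequivalent irreducible unitary representations of this group, of finite dimensions $d_1,d_2,\ldots$. Let $\A$ be the C*-algebra generated by the unitaries $u_y=\bigoplus_k\sigma_k(y)$, for $y\in Y$. Give it an L-seminorm $\MLip$ as in Lemma (\ref{M-lemma}), with the real and imaginary parts of each $u_y$ in $V_1$, and thus in $\ball{\A}$.

Give the quotient $\A_n=\bigoplus_{k\leq n}M_{d_k}$ of $\A$ the quotient seminorm $\Lip_n$. A lift $\tilde a$ of $a\in\sa{\A_n}$ with $\MLip(\tilde a)=\Lip_n(a)$ satisfies $\|\tilde a\|\leq\|a\|+2\Lip_n(a)$. So all these spaces are quasi-Leibniz for $4(xl'+yl)+16\,ll'$. The state spaces of the algebras $\A_n$ increase to a dense subset of the state space of $\A$, since they determine the norm. Hence $\A$ itself is a tunnel from $\A$ to $\A_n$ whose extent tends to $0$.

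For $k\leq n$, consider
\begin{equation*}
h_k=\sum_{y\in Y}\left(1-u_y\otimes\overline{\sigma_k(y)}\right)\in\A_n\otimes M_{d_k}.
\end{equation*}
By property (T), there is $\mu>0$, independent of $k$ and $n$, such that the spectrum of $h_k$ lies in $\{0\}\cup[\mu,2|Y|]$. By Schur's lemma, the kernel projection $p_k$ of $h_k$ has rank one in the $k$-th summand and vanishes in the others. So the classes $[p_k]$ form a basis of $K_0(\A_n)$. Moreover $1-p_k=w(h_k)$, where $w(t)=\min\{t/\mu,1\}$.

If two morphisms $\varphi,\psi:\A_n\to\Cc$ are within $r$ on $\ball{\A_n}$, then the two images of $h_k$ are within $3|Y|r$ of each other. Approximating $w$ by a polynomial, we find $r\in(0,1)$, independent of $k$ and $n$, for which the two images of $1-p_k$ are at distance less than $1$. The same holds for the images of $1$. So $\varphi$ and $\psi$ agree on $K_0(\A_n)$. As $\A_n$ is finite dimensional, they have the same $KK$-class.
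\end{proof}

We now compare the topology of the terms of a convergent sequence with that of its limit.

\section{Noncollapsing Sequences}

\begin{notation}
For a function $\rho$ as in Definition (\ref{lc-def}), we set
\begin{equation*}
r_1=\rho(1/10),\qquad r_2=r_1/2,\qquad r_3=\rho(r_2).
\end{equation*}
If $\A$ is $\rho$-contractible, we write $s_\A=s_{1/10}\in KK(\A,\Rips{r_1}(\A))$.
\end{notation}

\begin{definition}
Let $(f,g)$ be an $\eps$-isometry from a $\rho$-contractible space $\A$ to a space $\B$, with $\eps\leq r_1$. Its \emph{transport class} is
\begin{equation*}
\kappa=f_\ast s_\A\in KK(\A,\B).
\end{equation*}
\end{definition}

Under Hypothesis (\ref{seq-hyp}), with $\A$ locally contractible, we obtain classes $\kappa_n\in KK(\A,\A_n)$ for large $n$. By Equation (\ref{unique-eq}), any right inverse of any $q_r$, with $r>0$, would give the same classes for large $n$.

A transport class sends $[1_\A]$ to $[1_\B]$. Indeed, $\|X_1^2-X_1\|\leq\frac15$ in $\Rips{1/10}(\A)$, so the spectral projection $e$ of $X_1$ for $(\frac12,1]$ lies in this algebra. Both $q_{1/10}$ and $f_\ast$ send $e$ to the unit, and $s_\A[1_\A]=[e]$ by Equations (\ref{lc-eq}).

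We first prove an analogue of the theorems of Hausmann and Latschev. Nothing is assumed about the space $\B$.

\begin{theorem}\label{reconstruction-thm}
Let $\A$ be $\rho$-contractible, let $0<r\leq r_2$, and let $t=\rho(r/2)/5$. Let $(f,g)$ be an $\eps$-isometry from $\A$ to $\B$ with $\eps\leq t$. Then $\sigma=f_\ast s_\A\in KK(\A,\Rips{r}(\B))$ and $g_\ast:\Rips{t}(\B)\to\A$ satisfy
\begin{equation*}
g_\ast\sigma=1_\A,\qquad\sigma g_\ast=\pi_{r,t},\qquad\kappa g_\ast=q_r.
\end{equation*}
In particular, the image of $K_\ast(\Rips{r}(\B))$ in $K_\ast(\Rips{t}(\B))$ is isomorphic to $K_\ast(\A)$.
\end{theorem}

\begin{proof}
Since $\eps\leq t\leq r/10$, Proposition (\ref{interleaving-prop}) applies at all the scales below. It gives $g_\ast f_\ast s_\A=q_{r_1}s_\A=1_\A$. It also shows that the morphism $\pi_{r,t}$ of $\B$ is homotopic to
\begin{equation*}
\Rips{r}(\B)\xrightarrow{\ g_\ast\ }\Rips{r/2}(\A)\xrightarrow{\ \pi\ }\Rips{5t}(\A)\xrightarrow{\ f_\ast\ }\Rips{t}(\B).
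\end{equation*}
The middle class equals $s_\A q_{r/2}$, by Equations (\ref{lc-eq}) and (\ref{unique-eq}). This proves the second identity, and composing with $q_t$ gives the third. Thus $\pi_{r,t}$ is a split epimorphism onto $\A$ followed by a split monomorphism.
\end{proof}

For instance, the group $K^0(S^2)=\Z^2$ can be read from any one matrix algebra which is close enough to the sphere. We can also say exactly what a bound on the injectivity radius means along a sequence.

\begin{corollary}\label{retract-cor}
Assume Hypothesis (\ref{seq-hyp}), with $\A$ nuclear and $\inj(\A)>0$. Then $\liminf_n\inj(\A_n)>0$ if and only if $\kappa_n$ has a right inverse for all large $n$.
\end{corollary}

\begin{proof}
The space $\A$ is locally contractible by Theorem (\ref{lc-thm}). If the radii are bounded below, then Theorem (\ref{section-thm}) gives $\delta\leq r_2$ such that $q_\delta=\kappa_ng_{n\ast}$ has a right inverse for large $n$, and so does $\kappa_n$. Conversely, if $\kappa_n\mu_n=1$, then $f_{n\ast}s_\A\mu_n$ is a right inverse of $q_{r_2}$ for large $n$, so $\inj(\A_n)\geq r_2/2$.
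\end{proof}

When both spaces are controlled, the transport class is invertible.

\begin{proposition}\label{stability-prop}
If $\A$ and $\B$ are $\rho$-contractible, the transport class of an $\eps$-isometry from $\A$ to $\B$ with $\eps\leq r_3$ is a $KK$-equivalence. In particular, $\A$ and $\B$ are $KK$-equivalent, by an equivalence preserving the class of the unit, as soon as
\begin{equation*}
\Lambda^\ast(\A,\B)<\frac{r_3}{c+6}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\kappa'=g_\ast s_\B$. By Equations (\ref{lc-eq}) and (\ref{unique-eq}), we have $s_\B q_{r_2}=\pi_{r_2,r_3}$. So $\kappa'\kappa$ is the composite
\begin{equation*}
\A\xrightarrow{\ s_\A\ }\Rips{r_1}(\A)\xrightarrow{\ f_\ast\ }\Rips{r_2}(\B)\xrightarrow{\ \pi\ }\Rips{r_3}(\B)\xrightarrow{\ g_\ast\ }\A,
\end{equation*}
which is $q_{r_1}s_\A=1_\A$ by Proposition (\ref{interleaving-prop}). By symmetry, $\kappa\kappa'=1_\B$. The last assertion follows from Proposition (\ref{tunnel-prop}).
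\end{proof}

Thus a totally bounded noncollapsing class contains finitely many $KK$-types, with no assumption of nuclearity. We now prove the stability theorem, in which the regularity of the limit is part of the conclusion.

\begin{theorem}\label{stability-thm}
Assume Hypothesis (\ref{seq-hyp}), with $\A$ nuclear. The following assertions are equivalent:
\begin{enumerate}
\item the class $\{\A_n:n\in\N\}$ is noncollapsing,
\item $\A$ and all the spaces $\A_n$ are locally contractible, and $\kappa_n$ is a $KK$-equivalence for all large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that every $\A_n$ is $\rho$-contractible. Fix $m$ such that $6\eps_n\leq r_3$ for all $n\geq m$, and set
\begin{equation*}
w=g_{m\ast}s_{\A_m}\in KK(\A_m,\Rips{r_2}(\A)),\qquad k_n=f_{n\ast}w\in KK(\A_m,\A_n).
\end{equation*}
For $n\geq m$, the class $k_n$ is the transport class of the $r_3$-isometry $(f_ng_m,f_mg_n)$. It is invertible by Proposition (\ref{stability-prop}).

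Let $0<r\leq r_2$ and $\delta=\rho(r/2)/5$, and choose $n\geq m$ with $\eps_n\leq\delta$. Apply Theorem (\ref{reconstruction-thm}) to the $\eps_n$-isometry $(g_n,f_n)$ from $\A_n$ to $\A$. It gives a class $v\in KK(\A_n,\Rips{\delta}(\A))$ with $vf_{n\ast}=\pi_{r,\delta}$. Composing with $w$, we get $vk_n=w$ at the scale $\delta$. Hence $p=k_n^{-1}f_{n\ast}\in KK(\Rips{r}(\A),\A_m)$ satisfies
\begin{equation}\label{pro-eq}
p\,w=1_{\A_m}\quad\text{and}\quad w\,p=\pi_{r,\delta}.
\end{equation}

Let $\Cc$ be separable. By Equations (\ref{pro-eq}), composition with $w$ maps each group $KK^\ast(\Rips{r}(\A),\Cc)$ onto $KK^\ast(\A_m,\Cc)$, and its kernel at the scale $\delta$ is sent to zero at the scale $r$. So this tower of groups has inverse limit $KK^\ast(\A_m,\Cc)$, and its $\varprojlim^1$ vanishes. Let $k=q_{r_2}w\in KK(\A_m,\A)$. By the Milnor sequence, composition with $k$ is a bijection from $KK(\A,\Cc)$ to $KK(\A_m,\Cc)$. As $\Cc$ is arbitrary, $k$ is invertible.

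Now $s=wk^{-1}$ is a right inverse of $q_{r_2}$. We have $q_r=q_\delta wp=kp$, so $sq_r=wp=\pi_{r,\delta}$. Thus $\A$ is locally contractible. Last, $\kappa_n=f_{n\ast}s=k_nk^{-1}$ is invertible for large $n$. This proves (2).

Assume (2), with $\A$ being $\rho$-contractible. Let $r\leq r_2$ and $t=\rho(r/2)/5$. For large $n$, Theorem (\ref{reconstruction-thm}) shows that the class $s=f_{n\ast}s_\A\kappa_n^{-1}$ satisfies $q_ts=1_{\A_n}$ and
\begin{equation*}
s\,q_r=s\,\kappa_ng_{n\ast}=f_{n\ast}s_\A g_{n\ast}=\pi_{r,t}.
\end{equation*}
The remaining spaces $\A_n$ are finitely many and locally contractible, so they satisfy the same identities once $t$ is decreased. This proves (1).
\end{proof}

For classifiable algebras, stability takes the form of an isomorphism, as in Perelman's theorem.

\begin{corollary}
Let $(\A_n)_n$ be a noncollapsing sequence converging to $\A$.
\begin{enumerate}
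\item If all these algebras are Kirchberg algebras, then $\A_n\cong\A$ for large $n$.
\item Suppose that they are simple, nuclear and $\mathcal Z$-stable, with unique tracial states $\tau_n$ and $\tau$, and that $\A$ satisfies the UCT. For large $n$, we have $\A_n\cong\A$ if and only if the homomorphisms $\tau_{n\ast}\kappa_{n\ast}$ and $\tau_\ast$ from $K_0(\A)$ to $\R$ differ by an automorphism of $K_0(\A)$ fixing $[1]$.
\end{enumerate}
\end{corollary}

\begin{proof}
The classes $\kappa_n$ are eventually invertible, and they preserve the unit. So (1) follows from (K6). In (2), the UCT passes to $\A_n$. Unital separable simple nuclear $\mathcal Z$-stable algebras with the UCT are classified by $K_0$, $[1]$, $K_1$, traces, and the pairing of traces with $K_0$ \cite{CGSTW}.
\end{proof}

We end this section with two tools for checking that a class is noncollapsing.

\begin{corollary}\label{family-cor}
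Let $\mathcal C$ be a class of locally contractible spaces. Suppose that every sequence in $\mathcal C$ has a subsequence which satisfies Hypothesis (\ref{seq-hyp}), with $\A$ nuclear and locally contractible and $\kappa_n$ eventually invertible. Then $\mathcal C$ is noncollapsing.
\end{corollary}

\begin{proof}
Otherwise, there are $r>0$ and $\A_n\in\mathcal C$ for which Equations (\ref{lc-eq}) have no solution at the scales $r$ and $r/(n+1)$. No subsequence of $(\A_n)_n$ is then noncollapsing, which contradicts Theorem (\ref{stability-thm}).
\end{proof}

\begin{lemma}\label{inclusion-lemma}
Let $\A$ and $\B$ be spaces, and let $\iota:\A\to\B$ be a unital embedding such that the Hausdorff distance from $\iota(\ball{\A})$ to $\ball{\B}$ is less than $\eta$. Then there is a $2\eta$-isometry from $\A$ to $\B$ whose transport class is $[\iota]$, provided that $\A$ is $\rho$-contractible and $2\eta\leq r_1$.
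\end{lemma}

\begin{proof}
Identify $\A$ with its image, and choose $f$ and $g$ which fix $1$ and move points by less than $\eta$. By Lemma (\ref{model-lemma}), they are $2\eta$-models, and $f_\ast$ is homotopic to $\iota q_{r_1}$.
\end{proof}

\begin{example}
Our terminology is consistent with the classical one. Consider the closed connected Riemannian $d$-manifolds with sectional curvature at least $-1$, diameter at most $D$ and volume at least $v>0$. Every sequence of them has a subsequence $X_n$ converging to a $d$-dimensional Alexandrov space $X$. This limit is a compact absolute neighborhood retract, so its $K$-theory is finitely generated. Perelman's theorem \cite{Kapovitch} gives homeomorphisms $X_n\to X$ whose distortions tend to $0$. By McShane's extension formula, the induced isomorphisms satisfy the hypothesis of Lemma (\ref{inclusion-lemma}) with $\eta\to0$. By Theorem (\ref{lc-thm}) and Corollary (\ref{family-cor}), this class of manifolds is noncollapsing.
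\end{example}

\section{Noncollapsing Paths}

By Proposition (\ref{stability-prop}), the $KK$-type and the class of the unit are constant along a continuous noncollapsing path. We now prove that they are the only such invariants of nuclear spaces. In this section we allow the admissible function to be enlarged.

\begin{theorem}\label{deformation-thm}
Let $\A$ and $\B$ be nuclear spaces of positive injectivity radius. The following assertions are equivalent:
\begin{enumerate}
\item there is a $KK$-equivalence from $\A$ to $\B$ which sends $[1_\A]$ to $[1_\B]$,
\item for some admissible function $F'$, there is a path of $F'$-quasi-Leibniz spaces from $\A$ to $\B$ which is continuous for the propinquity and noncollapsing.
\end{enumerate}
\end{theorem}

\begin{proof}
That (2) implies (1) follows by subdividing the path and applying Proposition (\ref{stability-prop}).

Assume (1). By (K6), there is a single unital Kirchberg algebra $\Ss$ in which both $\A$ and $\B$ embed unitally by $KK$-equivalences. Give $\Ss$ an L-seminorm $\MLip$ as in Lemma (\ref{M-lemma}). It suffices to join $(\A,\Lip)$ to $(\Ss,\MLip)$. We write $\iota$ for the inclusion of $\A$ in $\Ss$.

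For any L-seminorm, $\Ss$ has positive injectivity radius. Indeed, two morphisms $\varphi,\psi$ on $\Ss$ which are close enough on $\ball{\Ss}$ are at distance less than $\inj(\A)$ on the compact set $\ball{\A}$. So $[\varphi\iota]=[\psi\iota]$, and $[\varphi]=[\psi]$ since $[\iota]$ is invertible. By Theorem (\ref{lc-thm}), all the spaces constructed below are locally contractible.

Let $U_0$, $W$ and $Z$ be the closed unit balls of $\Lip$, of $\MLip$, and of the norm of $\sa{\Ss}$. Choose $T\geq1$ with $U_0\subseteq\R1+\frac T2Z$. Since $U_0$ is compact modulo $\R1$ and $W$ spans a dense subspace, there is a continuous function $\mu:(0,T]\to[1,\infty)$ with $\mu(T)=1$ and
\begin{equation*}
U_0\subseteq\mu(t)W+tZ\qquad(0<t\leq T).
\end{equation*}
For $t\in(0,T]$, let $\Lip_t$ be the Minkowski functional of the closed, convex, symmetric set
\begin{equation*}
U_t=(U_0+tZ)\cap\mu(t)W.
\end{equation*}
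As $W\subseteq\R1+Z$, we have $\min\{t,1\}W\subseteq U_t\subseteq\mu(t)W$. So $\Lip_t$ is equivalent to $\MLip$, and $\Lip_T=\MLip$. We set $\A_t=(\Ss,\Lip_t)$ for $t>0$, and $\A_0=(\A,\Lip)$.

We first check the quasi-Leibniz property. Let $b,b'\in\sa{\Ss}$ have norms $x,y$, with $\Lip_t(b)=l$ and $\Lip_t(b')=l'$. There are $a,a'\in\sa{\A}$ with $\Lip(a)\leq l$, $\Lip(a')\leq l'$, $\|b-a\|\leq tl$ and $\|b'-a'\|\leq tl'$. Then
\begin{equation*}
\|b\circ b'-a\circ a'\|\leq t\big(yl+(x+Tl)l'\big),\qquad\Lip(a\circ a')\leq F(x+Tl,y+Tl',l,l'),
\end{equation*}
while $\MLip(b\circ b')\leq4\mu(t)(xl'+yl)$. The same estimates hold for the Lie product. So every $\A_t$ is quasi-Leibniz for
\begin{equation*}
F'(x,y,l,l')=\max\{F(x+Tl,y+Tl',l,l'),\ 4(xl'+yl)\}.
\end{equation*}

We next check continuity. By the choice of $\mu$, the Hausdorff distance from $U_t$ to $U_0$ is at most $t$. For $t,t'>0$, we have
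\begin{equation*}
U_t\subseteq\max\left\{1,\frac{t}{t'},\frac{\mu(t)}{\mu(t')}\right\}U_{t'}\quad\text{and}\quad U_t\subseteq\R1+2TZ.
\end{equation*}
So $t\mapsto U_t$ is continuous on $[0,T]$ for the Hausdorff distance. The inclusions in $\Ss$, with pivot $1$, form a bridge from $\A_t$ to $\A_{t'}$ in the sense of \cite{Lat-quantum}. Its height is zero, since states extend to $\Ss$, and its reach is the Hausdorff distance from $U_t$ to $U_{t'}$. Hence the path is continuous for the quantum propinquity, and thus for $\Lambda^\ast$.

Last, rescaling shows that $t\mapsto\ball{\A_t}=U_t\cap Z$ is also continuous for the Hausdorff distance. Let $t_n\to t$. By Lemma (\ref{inclusion-lemma}), we can arrange Hypothesis (\ref{seq-hyp}) so that, for large $n$, the transport class from $\A_t$ to $\A_{t_n}$ is either an identity or $[\iota]$. These classes are invertible, so the path is noncollapsing by Corollary (\ref{family-cor}).
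\end{proof}

Thus the $2$-torus can be deformed into $\mathrm{SU}(3)$ without collapse, since both have $K_0=\Z^2$, with a primitive unit, and $K_1=\Z^2$. The interior of the path which we constructed consists of purely infinite algebras. Dimension and fundamental group are not stable among noncommutative spaces, whereas the group of modules is.

\section{Modules and Quantum Tori}

We conclude by describing the action of the transport classes on modules.

\begin{lemma}\label{projection-lemma}
Assume Hypothesis (\ref{seq-hyp}), with $\A$ locally contractible. If $p\in M_k(\A)$ is a projection and $\ff(p)$ is represented by projections $p_n\in M_k(\A_n)$, then $\kappa_{n\ast}[p]=[p_n]$ for large $n$. The same holds for unitaries.
\end{lemma}

\begin{proof}
Lift $p$ to a projection $e\in M_k(\Rips{r}(\A))$, for some $r\in(0,r_1]$. By Equations (\ref{lc-eq}) and (\ref{unique-eq}), $s_\A[p]=[e]$ at the scale $\rho(r)$. So $\kappa_{n\ast}[p]=[f_{n\ast}(e)]$ for large $n$. The morphisms $f_{n\ast}$ together induce $\ff q_r$, as one sees on generators. Hence $\|f_{n\ast}(e)-p_n\|\to0$. For unitaries, argue in the same way with unitizations.
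\end{proof}

A \emph{metrized quantum vector bundle} over $(\A,\Lip)$ is a left Hilbert $\A$-module $\mathscr M$ with a densely defined norm $\mathsf D$, which dominates the Hilbert norm and has a compact unit ball, such that the real and imaginary parts of $\langle\omega,\omega'\rangle$ have L-seminorm at most $H(\mathsf D(\omega),\mathsf D(\omega'))$. Here $H$ is a fixed nondecreasing function \cite{Lat-mod,Lat-dualmod}. A \emph{modular tunnel} between two such bundles is a third one, over a tunnel between their bases, with surjections onto both which respect actions and inner products, and for which their D-norms are the quotient norms. Its extent is that of the base tunnel. The \emph{dual modular propinquity} is the infimum of these extents, and it is weaker than the modular propinquity \cite{Lat-dualmod}.

A \emph{frame} of $\mathscr M$ is a family $\zeta_1,\ldots,\zeta_k$ such that $\langle\omega,\omega\rangle=\sum_i\langle\omega,\zeta_i\rangle\langle\zeta_i,\omega\rangle$ for all $\omega\in\mathscr M$. Its Gram matrix $p$ is a projection, and $\mathscr M\cong\A^kp$.

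\begin{theorem}\label{module-thm}
Let $\mathscr M_n$ and $\mathscr M$ be metrized quantum vector bundles over $\A_n$ and $\A$, joined by modular tunnels whose extents tend to $0$. Assume that $\A$ is locally contractible, and let $\kappa_n$ be the transport classes obtained from the base tunnels. Suppose that, for some $k$ and $R$, each $\mathscr M_n$ has a frame of $k$ vectors of D-norm at most $R$. Then $\mathscr M$ is finitely generated and projective, and for all large $n$,
\begin{equation*}
[\mathscr M_n]=\kappa_{n\ast}[\mathscr M]\quad\text{in }K_0(\A_n).
\end{equation*}
\end{theorem}

\begin{proof}
Let $\D_n$ be the base tunnels. Suppose that $d_n\in\sa{\D_n}$ have bounded L-seminorms, and that their images in $\A$ converge to $a$. We claim that their images in $\A_n$ represent $\ff(a)$. Indeed, let $a'$ be a real linear combination of elements of $S_\A$, and let $d_n'$ be the same combination of the lifts used in Proposition (\ref{tunnel-prop}). The images of $d'_n$ represent $\ff(a')$, and Inequality (\ref{tunnel-eq}) gives $\limsup_n\|d_n-d_n'\|\leq\|a-a'\|$. The claim follows by letting $a'$ tend to $a$.

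Lift the frame of $\mathscr M_n$ to the modular tunnel, with D-norms at most $R+1$, and project it to $\mathscr M$. By compactness, every subsequence has a further subsequence along which these $k$ vectors converge, say to $\zeta_1,\ldots,\zeta_k$. We work along it. Let $p$ and $p_n$ be the Gram matrices of $(\zeta_i)_i$ and of the frame of $\mathscr M_n$. The claim, applied to the real and imaginary parts of inner products, shows that $(p_n)_n$ represents $\ff(p)$.

Let $\omega\in\mathscr M$ have finite D-norm. Lift it to each modular tunnel, with bounded D-norms, and project to $\mathscr M_n$. The claim and the frame identity in $\mathscr M_n$ give
\begin{equation*}
\ff\Big(\langle\omega,\omega\rangle-\sum_i\langle\omega,\zeta_i\rangle\langle\zeta_i,\omega\rangle\Big)=0.
\end{equation*}
Since $\ff$ is injective and such vectors $\omega$ are dense, $(\zeta_i)_i$ is a frame of $\mathscr M$. So $\mathscr M\cong\A^kp$, and Lemma (\ref{projection-lemma}) gives $[\mathscr M_n]=\kappa_{n\ast}[\mathscr M]$ for large $n$ in our subsequence. As the initial subsequence was arbitrary, this holds for all large $n$.
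\end{proof}

Let us summarize what happens to modules when the limit $\A$ is nuclear, with positive injectivity radius. If the injectivity radii of the spaces $\A_n$ are bounded below, then for large $n$, \emph{every} class in $K_0(\A_n)$ is transported from $\A$. If the sequence is noncollapsing, it is transported from exactly one class. The threshold on $n$ depends neither on the module nor on its rank.

Our last result concerns the quantum tori $\mathcal A_\vartheta$, for $\vartheta$ a real skew-symmetric $d\times d$ matrix. They carry the L-seminorms defined by the dual action of the $d$-torus and a fixed continuous length function \cite{Rieffel98}.

\begin{theorem}
For each $d$, the class of all quantum $d$-tori is noncollapsing. If spaces $\A_n$ converge to a quantum $d$-torus and their injectivity radii are bounded below, then for large $n$, they satisfy the UCT and their $K$-groups are free of rank at most $2^{d-1}$. If they form a noncollapsing sequence, they are eventually $KK$-equivalent to the $d$-torus.
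\end{theorem}

\begin{proof}
Quantum tori are nuclear, satisfy the UCT, and have both $K$-groups isomorphic to $\Z^{2^{d-1}}$ \cite{Elliott}. So they are locally contractible, and the last two assertions follow from Corollary (\ref{retract-cor}) and Theorem (\ref{stability-thm}).

For the first assertion, we may restrict $\vartheta$ to a compact cube $Q$. The algebra $\Gamma$ of continuous sections of the field $(\mathcal A_\vartheta)_{\vartheta\in Q}$ is an iterated crossed product of $C(Q)$ by $\Z$. By the Pimsner-Voiculescu sequence, each evaluation $\mathrm{ev}_\vartheta:\Gamma\to\mathcal A_\vartheta$ is an isomorphism on $K$-theory, as in \cite{Elliott}.

Let $\vartheta_n\to\vartheta$. We use the following facts from Rieffel's proof of the continuity of quantum tori \cite[\S\S8--9]{Rieffel00}. The Fej\'er operators preserve $\ball{\mathcal A_\vartheta}$ and converge to the identity on it, uniformly in $\vartheta$. On each finite dimensional space of trigonometric polynomials, the norm and the L-seminorm depend continuously on $\vartheta$, as does the product. Define $f_n$ and $g_n$ by applying a Fej\'er operator, keeping the Fourier coefficients, rescaling by a factor tending to $1$, and moving to a nearby point of the chosen countable set. If the order of the Fej\'er operator tends to infinity slowly enough, these maps satisfy Hypothesis (\ref{seq-hyp}), and $\ff$ sends each canonical unitary to the sequence of corresponding canonical unitaries. Hence $\ff\,\mathrm{ev}_\vartheta$ is represented by $(\mathrm{ev}_{\vartheta_n})_n$.

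Apply Lemma (\ref{projection-lemma}) to finitely many generators of $K_\ast(\Gamma)$. For large $n$, it gives $\kappa_{n\ast}\mathrm{ev}_{\vartheta\ast}=\mathrm{ev}_{\vartheta_n\ast}$, so $\kappa_n$ is invertible by (K5). Corollary (\ref{family-cor}) completes the proof.
\end{proof}

\end{document}
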